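\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dtr}{D_{\mathrm{tr}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\hmu}{\widehat{\mu}}

\begin{document}
\title{\bf An elementary proof of the invariance\\ of the basic Dirac spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Habib and Richardson showed that all bundle-like metrics inducing a given
transverse metric on a Riemannian foliation have the same basic Dirac spectrum.
We give a short, self-contained proof. It involves neither the mean curvature
nor the structure of the leaf closures, and its only analytic tools are the
Radon--Nikodym theorem and the Sobolev lemma.
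\end{abstract}

\section{Introduction and Results}

Throughout this note, $M$ is a closed manifold and $\F$ is a Riemannian foliation
of codimension $q$, with tangent bundle $L$ and with a fixed holonomy invariant
metric $g_Q$ on $Q=TM/L$. Thus $\F$ is defined by local submersions onto
Riemannian $q$-manifolds, any two of which differ by local isometries. All
bundle-like metrics on $M$ are understood to induce $g_Q$. A smooth function is
\emph{basic} if it is constant on the leaves. We integrate with densities, so no
orientation is needed.

Let us recall the operator in question (see \cite[Section 2]{BKR}, \cite{HR}).
A \emph{basic Clifford bundle} is a foliated Hermitian bundle $E\to M$ of
$\mathbb{C}\mathrm{l}(Q)$-modules, on which the vectors of $Q$ act by
skew-Hermitian maps, together with a metric basic connection $\nabla^E$ compatible
with this action. A smooth section $s$ is \emph{basic} if $\nabla^Es$ vanishes on
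$L$, and we then write $s\in\Gamma_b(E)$. In this case $\nabla^Es$ is a section of
$Q^*\otimes E$. Hence the transversal Dirac operator
\[
\Dtr:\Gamma_b(E)\to\Gamma_b(E),\qquad
\Dtr s=\sum_{i=1}^q e_i\cdot\nabla^E_{e_i}s,
\]
where $\{e_i\}$ is a local orthonormal frame of $Q$, is defined without any metric
on $M$. A bundle-like metric with volume density $\mu$ gives $\Gamma_b(E)$ the
inner product $\langle s,t\rangle=\int_M(s,t)\,\mu$. Its \emph{basic Dirac
operator} is the symmetric part of $\Dtr$ for this inner product:
\begin{equation}\label{eq:def}
D_b=\tfrac12(\Dtr+\Dtr^*):\Gamma_b(E)\to\Gamma_b(E).
\end{equation}
Explicitly, $D_b=\Dtr-\frac12\kappa_b^\sharp\cdot$, where $\kappa_b$ is the basic
component of the mean curvature form, but our proof does not use this formula.
The following result is \cite[Theorem 1.1]{HR}.

\begin{thm}[Habib--Richardson]\label{inv}
Let $E$ be a basic Clifford bundle over $(M,\F,g_Q)$. The basic Dirac operators of
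any two bundle-like metrics inducing $g_Q$ are unitarily equivalent. In
particular, they have the same spectrum, with multiplicities.
\end{thm}

The proof in \cite{HR} applies the basic projection to the ratio of the two volume
forms and conjugates $D_b$ by the square root of the resulting function. It checks
that the conjugate is symmetric for the second metric, and then identifies it
through the formula for $D_b$ in terms of $\kappa_b$. The substantial input is the
theorem of Park and Richardson \cite{PR} that the basic projection preserves
smoothness. They average over the leaf closures in the transverse frame bundle,
which form a locally trivial fibration by Molino's structure theorem \cite{Mo}
(see \cite[Section 2.3]{Sa} for a summary). One can also read the conjugacy off the
theorem of \'Alvarez L\'opez \cite{Al} that $\kappa_b$ changes by an exact basic
form, as in \cite[Section 2]{HR2}; all the work then lies in that theorem.

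We keep the conjugating function of \cite{HR} and simplify both the comparison of
the operators and the construction of the function. The comparison is reduced to
one pointwise identity for the quadratic form of $\Dtr$. All that we need to know
about the function is the next statement.

\begin{pro}\label{weight}
For any two smooth positive densities $\mu$ and $\mu'$ on $M$, there is a positive
basic function $\alpha$ such that
\[
\int_M f\,\mu'=\int_M f\alpha\,\mu\qquad\text{for every basic function } f.
\]
\end{pro}

This statement is known from \cite{PR}. We prove it directly, by one change of
variables in a Radon--Nikodym derivative, and leaf closures never appear. Sections
\ref{sec:thm} and \ref{sec:pro} contain the whole proof. In Section \ref{sec:rem}
we observe that the structure theorem is not needed for the existence of $D_b$
either.

\section{Proof of Theorem \ref{inv}}\label{sec:thm}

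For $s\in\Gamma_b(E)$, the functions $|s|^2$ and
$\mathcal{E}(s)=\mathrm{Re}\,(\Dtr s,s)$ are basic, since $\nabla^E$ is metric. By
\eqref{eq:def} we have $\langle D_bs,s\rangle=\int_M\mathcal{E}(s)\,\mu$. If $u$ is
a real basic function, then $\Dtr(us)=u\Dtr s+du^\sharp\cdot s$, and
$(du^\sharp\cdot s,s)$ is purely imaginary. Therefore
\begin{equation}\label{eq:point}
\mathcal{E}(us)=u^2\mathcal{E}(s).
\end{equation}
Let primes refer to a second bundle-like metric, take $\alpha$ from Proposition
\ref{weight}, and put $Us=\sqrt{\alpha}\,s$. Then $U$ is a bijection of
$\Gamma_b(E)$, and
\begin{align*}
\langle Us,Us\rangle&=\int_M|s|^2\alpha\,\mu=\int_M|s|^2\,\mu'
 =\langle s,s\rangle',\\
\langle D_bUs,Us\rangle&=\int_M\mathcal{E}(s)\,\alpha\,\mu
 =\int_M\mathcal{E}(s)\,\mu'=\langle D_b's,s\rangle'.
\end{align*}
By polarization, $U$ is unitary and $D_b'=U^{-1}D_bU$. The same then holds for the
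closures of the operators in the $L^2$-completions of $\Gamma_b(E)$.
\hfill$\square$\\

\noindent{\bf Remark.} On an ordinary spin manifold, the identity \eqref{eq:point}
is familiar from the conformal invariance of the Dirac action. For the analogous
conjugation of weighted Dirac operators, see \cite{BO}.

\section{Proof of Proposition \ref{weight}}\label{sec:pro}

\emph{Passing to frames.} As in \cite{Mo}, let $\pi:\hM\to M$ be the bundle of
orthonormal frames of $Q$; it is a closed manifold. Each local submersion $V\to N$
defining $\F$ induces an $O(q)$-equivariant submersion of $\pi^{-1}(V)$ onto the
orthonormal frame bundle $\widehat N$ of $N$. The fibers of these maps define a
foliation $\hF$ with $d\pi(T\hF)=L$, whose leaves are permuted by $O(q)$.

The fundamental vector fields and the standard horizontal fields of the
Levi-Civita connection trivialize $T\widehat N$, and they are preserved by
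isometries. A partition of unity therefore lifts each of them to a global field on
$\hM$ that projects to it under all the local submersions. These lifts and the
fields tangent to $\hF$ are \emph{foliate}, that is, their flows permute the
leaves. Hence the foliate fields span $T\hM$ at every point.

Let $\hmu$ and $\hmu'$ be the $O(q)$-invariant densities on $\hM$ formed from $\mu$
and $\mu'$ and the Haar probability measure on the fibers of $\pi$.

\medskip
\emph{A change of variables.} Let $\B$ be the $\sigma$-algebra of those Borel
subsets of $\hM$ that are unions of leaves. For a smooth real density $\nu$ on
$\hM$, let $[\nu]$ be the Radon--Nikodym derivative of $\nu|_\B$ with respect to
$\hmu|_\B$. This is the $\B$-measurable function, unique up to null sets, for which
\begin{equation}\label{eq:rn}
\int_{\hM}f\,\nu=\int_{\hM}f\,[\nu]\,\hmu
\qquad\text{for all bounded $\B$-measurable } f.
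\end{equation}
It is linear in $\nu$, and it lies almost everywhere between the minimum and the
maximum of the smooth function $\nu/\hmu$. If a diffeomorphism $\phi$ of $\hM$
permutes the leaves, then it preserves $\B$, and for $B\in\B$ we get
\[
\int_B\phi^*\nu=\int_{\phi(B)}[\nu]\,\hmu
=\int_B([\nu]\circ\phi)\,\phi^*\hmu
=\int_B([\nu]\circ\phi)\,[\phi^*\hmu]\,\hmu.
\]
By uniqueness,
\begin{equation}\label{eq:bayes}
[\nu]\circ\phi=\frac{[\phi^*\nu]}{[\phi^*\hmu]}\qquad\text{in } L^\infty(\hM).
\end{equation}

\medskip
\emph{Smoothness.} Let $X_1,\dots,X_k$ be any foliate fields, with flows
$\phi^1,\dots,\phi^k$, and apply \eqref{eq:bayes} to
$\phi_t=\phi^1_{t_1}\circ\cdots\circ\phi^k_{t_k}$. The functions
$\phi_t^*\nu/\hmu$ and $\phi_t^*\hmu/\hmu$ depend smoothly on $t\in\R^k$ in the
supremum norm. Since $[\,\cdot\,]$ is linear and bounded for this norm, the
numerator and denominator in \eqref{eq:bayes} are smooth maps
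$\R^k\to L^\infty(\hM)$. So is their quotient, because the denominator is at least
$\min(\phi_t^*\hmu/\hmu)>0$. Consequently, in the sense of distributions,
\[
X_k\cdots X_1[\nu]
=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\Big|_{t=0}[\nu]\circ\phi_t
\ \in\ L^\infty(\hM).
\]
The foliate fields span $T\hM$, so in local coordinates the derivatives of $[\nu]$
of every order are locally bounded. By the Sobolev lemma, $[\nu]$ has a smooth
representative, which we use from now on. A flow tangent to $\hF$ fixes every
$\B$-measurable function. It thus fixes this representative almost everywhere, and
by continuity everywhere. Hence $[\nu]$ is basic.

\medskip
\emph{Returning to $M$.} The basic function $[\hmu']$ is bounded below by
$\min(\mu'/\mu)>0$. It is $O(q)$-invariant by \eqref{eq:bayes}, since $O(q)$
preserves $\hmu$ and $\hmu'$ and since $[\hmu]=1$. So $[\hmu']=\alpha\circ\pi$ for
a positive basic function $\alpha$ on $M$. If $f$ is basic on $M$, then $f\circ\pi$
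is $\B$-measurable, and \eqref{eq:rn} gives
$\int_Mf\,\mu'=\int_Mf\alpha\,\mu$.
\hfill$\square$\\

\noindent{\bf Remark.} Equation \eqref{eq:bayes} is the classical Bayes rule for
conditional expectations under a change of measure. Differentiating leaf averages
along foliate fields is also the starting point of Lytchak and Radeschi
\cite[Section 3]{LR}. They treat singular foliations with compact leaves and basic
mean curvature, and they conclude by elliptic regularity. A related smoothness
theorem, for the limit of the leafwise heat flow, is proved in \cite{AK}.\\

\noindent{\bf Example.} Foliate $\R^2/(2\pi\Z)^2$ by the circles $t=\mathrm{const}$,
and compare the metrics $d\theta^2+dt^2$ and $w^2d\theta^2+dt^2$, where
$w=w(\theta,t)>0$. Here $\alpha(t)=\frac1{2\pi}\int_0^{2\pi}w\,d\theta$. On the
trivial line bundle $D_b=i\,d/dt$, so $D_b'$ has the eigensections
$\alpha^{-1/2}e^{-ikt}$, with eigenvalues $k\in\Z$. This agrees with
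\cite[Example 2]{HR}.

\section{Remarks about the mean curvature}\label{sec:rem}

The definition \eqref{eq:def}, and with it the statement of Theorem \ref{inv},
presupposes that $\Dtr$ has a formal adjoint on $\Gamma_b(E)$. This standard fact
is usually derived from \cite{PR}, but it also follows from Section \ref{sec:pro}.

Indeed, taking components in a frame identifies the sections of $Q^*$ with the
$O(q)$-equivariant maps $\hM\to\R^q$, and basic one-forms correspond to basic maps.
Let $\widehat\kappa$ correspond to the mean curvature form $\kappa$. The map
$[\widehat\kappa\,\hmu]$, formed componentwise, is smooth and basic, and it is
equivariant by \eqref{eq:bayes}. It therefore defines a basic one-form $\kappa_b$.
By \eqref{eq:rn}, $\kappa-\kappa_b$ is $L^2$-orthogonal to all basic one-forms, so
$\kappa_b$ is the basic component of $\kappa$.

The usual computation \cite[Section 2.4]{BKR} now applies. For
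$s,t\in\Gamma_b(E)$, the complex one-form $\beta(Y)=(Y\cdot s,t)$ is basic. With
$\nabla$ the transversal Levi-Civita connection, we have
\[
(\Dtr s,t)-(s,\Dtr t)=\sum_{i=1}^q(\nabla_{e_i}\beta)(e_i)
=\mathrm{div}_M\,\beta^\sharp+\beta(\kappa^\sharp).
\]
The integral of the right side is
$\int_M\beta(\kappa_b^\sharp)\,\mu=\langle\kappa_b^\sharp\cdot s,t\rangle$. Thus
$\Dtr^*=\Dtr-\kappa_b^\sharp\cdot$ on $\Gamma_b(E)$, and \eqref{eq:def} is the
operator $\Dtr-\frac12\kappa_b^\sharp\cdot$ of \cite{HR}.

\end{document}
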